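\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\essinf}{\operatorname{ess\,inf}}
\renewcommand{\div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Weak--Strong Uniqueness]
{A Short Proof of Weak--Strong Uniqueness\\ for Second-Order Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak--strong uniqueness theorems of Ferreira,
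Gomes, and Majrashi for second-order mean-field games with a variable
diffusion coefficient. One argument covers the stationary and the
time-dependent problems, with no additional hypotheses. The earlier proof
regularizes both unknowns by iterated convolutions, designed so that the
diffusion and time-derivative terms cancel exactly. We show that no such
cancellation is needed. It is enough to test with one ordinary mollification of
the difference of the value functions, because the resulting commutator is
bounded. Finally, for stationary games with a regular positive solution, the
argument applies to weak solutions that are only in $L^1\times W^{1,1}$. For
quadratic Hamiltonians with logarithmic coupling, this removes the earlier
restrictions on the dimension and on the diffusion coefficient's gradient.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs), which originate in \cite{LL} and \cite{HMC}, describe
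equilibria in large populations of competing agents. An equilibrium consists of
a value function, $u$, and a density, $m$, that solve a Hamilton--Jacobi
equation coupled with a Fokker--Planck equation. For many models, this system
defines a monotone operator, and Minty's method produces weak solutions. These
satisfy only a variational inequality, so it is natural to ask whether they
agree with a strong solution when there is one. Ferreira, Gomes, and Voskanyan
\cite{FGV} proved that they do for first-order stationary games. Ferreira,
Gomes, and Majrashi \cite{FGM} then treated second-order games, both stationary
and time-dependent. The main obstacle in \cite{FGM} is that convolution does not
commute with a variable diffusion. Here, we reprove these theorems by showing
that this lack of commutation is harmless.

\subsection{Stationary Framework}

Throughout, $\Tt^d$ is the flat unit torus, $\Ee$ is $(0,\infty)$ or
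$[0,\infty)$, and $a\in C^2(\Tt^d)$ is strictly positive. The Hamiltonian
$H:\Tt^d\times\Rr^d\times\Ee\to\Rr$ is such that $H$ and $D_pH$ are $C^1$. This
includes the $C^2$ Hamiltonians of \cite{FGM}. The exponents
$r,\gamma,r_1,\gamma_1$ lie in $[1,\infty)$.

\begin{problem}\label{P:S}
Find $m:\Tt^d\to\Ee$ and $u:\Tt^d\to\Rr$ such that
\begin{equation}\label{eq:S}
\begin{cases}
-u+a(x)\Delta u-H(x,Du,m)=0,\\
m-\Delta(a(x)m)-\div(mD_pH(x,Du,m))=1.
\end{cases}
\end{equation}
\end{problem}

\begin{definition}
A strong solution to Problem~\ref{P:S} is a pair
$(m,u)\in W^{1,r_1}(\Tt^d)\times W^{1,\gamma_1}(\Tt^d)$, with $m\in\Ee$ a.e.,
that solves \eqref{eq:S} in the sense of distributions.
\end{definition}

Conditions under which such solutions exist can be found in \cite{GPV}. The
weaker notion below was developed in \cite{FG}, where existence is obtained from
a monotone regularization. A Banach-space approach is given in \cite{FGU}.

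\begin{definition}\label{D:S}
A weak solution to Problem~\ref{P:S} is a pair
$(\tilde m,\tilde u)\in L^r(\Tt^d)\times W^{1,\gamma}(\Tt^d)$, with
$\tilde m\ge0$, such that
\begin{align*}
&\int_{\Tt^d}(\eta-\tilde m)\big(-v+a\Delta v-H(x,Dv,\eta)\big)\\
&\quad+\int_{\Tt^d}(v-\tilde u)
\big(\eta-1-\Delta(a\eta)-\div(\eta D_pH(x,Dv,\eta))\big)\ge0
\end{align*}
for all $(\eta,v)\in C^\infty(\Tt^d;\Ee)\times C^\infty(\Tt^d)$.
\end{definition}

\subsection{Time-dependent Framework}

Let $Q_T=\Tt^d\times(0,T)$. Fix a smooth positive probability density, $m_0$,
and a smooth function, $u_T$, on $\Tt^d$.

\begin{problem}\label{P:T}
Find $m:Q_T\to\Ee$ and $u:Q_T\to\Rr$ such that
\begin{equation}\label{eq:T}
\begin{cases}
u_t+a(x)\Delta u-H(x,Du,m)=0,\\
m_t-\Delta(a(x)m)-\div(mD_pH(x,Du,m))=0,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:BC}
m(\cdot,0)=m_0,\qquad u(\cdot,T)=u_T.
\end{equation}
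\end{problem}

\begin{definition}
A strong solution to Problem~\ref{P:T} is a pair
$(m,u)\in W^{1,r_1}(Q_T)\times W^{1,\gamma_1}(Q_T)$, with $m\in\Ee$ a.e., that
solves \eqref{eq:T} in the sense of distributions and whose traces satisfy
\eqref{eq:BC}.
\end{definition}

\begin{definition}\label{D:T}
A weak solution to Problem~\ref{P:T} is a pair
$(\tilde m,\tilde u)\in L^r(Q_T)\times L^\gamma(0,T;W^{1,\gamma}(\Tt^d))$, with
$\tilde m\ge0$, such that
\begin{align*}
&\int_{Q_T}(\eta-\tilde m)\big(v_t+a\Delta v-H(x,Dv,\eta)\big)\\
&\quad+\int_{Q_T}(v-\tilde u)
\big(\eta_t-\Delta(a\eta)-\div(\eta D_pH(x,Dv,\eta))\big)\ge0
\end{align*}
for all $(\eta,v)\in C^\infty(\overline{Q_T};\Ee)\times C^\infty(\overline{Q_T})$
that satisfy \eqref{eq:BC}.
\end{definition}

For classical solutions of time-dependent games, we again refer to \cite{GPV}.
Solutions defined by closely related variational inequalities are constructed in
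\cite{FGT} and, for first-order games, in \cite{GU}.

\subsection{Main Results}

The uniqueness proof of Lasry and Lions \cite{LL} tests the difference of the
equations with the difference of two solutions. A weak solution is not given by
an equation, so \cite{FGV} first differentiates the variational inequality at
the strong solution. This shows that
\[
(\mu,\nu)=(m-\tilde m,\,u-\tilde u)
\]
solves the adjoint linearized system. It remains to derive the energy identity
for that system, although $\mu$ has no derivatives and $\nu$ has only a spatial
gradient.

\medskip
\noindent\textbf{Weak--strong uniqueness for stationary and time-dependent
MFGs.}
The next two statements are Theorems~1.9 and~1.10 of \cite{FGM}. Their
hypotheses are listed in Section~\ref{S:hyp}.

\begin{theorem}\label{T:S}
Let $(m,u)$ be a strong solution and $(\tilde m,\tilde u)$ a weak solution to
Problem~\ref{P:S}. If Assumptions~\ref{A1}--\ref{A6} hold, then $\tilde m=m$ and
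$\tilde u=u$.
\end{theorem}

\begin{theorem}\label{T:T}
Let $(m,u)$ be a strong solution and $(\tilde m,\tilde u)$ a weak solution to
Problem~\ref{P:T}. If Assumptions~\ref{A1}--\ref{A6} hold, then $\tilde m=m$ and
$\tilde u=u$.
\end{theorem}

In \cite{FGM}, the energy identity is reached through exact cancellation. Both
$\mu$ and $\nu$ are mollified twice in space, with a weight $a$ built into the
mollification of $\mu$. For Problem~\ref{P:T}, each is also mollified twice in
time, in opposite directions. One computation cancels the diffusion terms, a
second cancels the time derivatives, and two limits are taken in turn.

We leave $\mu$ untouched and mollify $\nu$ once, with an ordinary kernel. The
linearized equation for $\nu$ shows that the linear part of the Hamilton--Jacobi
operator, applied to this mollification, stays bounded in $L^{r'}$. It therefore
converges weakly, which is enough to pair it with $\mu\in L^r$. This argument,
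Lemma~\ref{L}, replaces the weighted and iterated mollifiers, both cancellation
computations, and the iterated limit. It is the same for the two problems, and it
uses neither the positivity of $a$ nor the fact that $a$ is scalar. We also
dispense with the parabolic maximal regularity invoked in \cite{FGM}.

The linearization and the final use of coercivity are due to \cite{FGV}, and
their second-order form to \cite{FGM}, which also uses one-sided kernels in time.
The bound in Lemma~\ref{L} is the elementary half of the commutator lemma of
Friedrichs \cite{F}; see also \cite{DL}. Commutators were used in \cite{CGPT} for
a different notion of weak solution to MFGs. What we add is the observation that
this bound alone settles the difficulty in \cite{FGM}. All steps are proved
below. Beyond basic real analysis, the proof of Theorems~\ref{T:S} and~\ref{T:T}
quotes only the $L^p$ estimate \eqref{eq:CZ} for the Laplacian.

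\medskip
\noindent\textbf{Quadratic Hamiltonians.}
Assumption~\ref{A5} excludes the exponents that arise for quadratic Hamiltonians.
These are treated in \cite[Theorem~5.7]{FGM} under the condition
$\tilde m\in L^2$. That condition turns out to be unnecessary.

\begin{theorem}\label{T:Q}
Let $(m,u)\in W^{1,\infty}(\Tt^d)\times W^{2,\infty}(\Tt^d)$ be a strong solution
to Problem~\ref{P:S} that satisfies Assumptions~\ref{A2} and~\ref{A6}. Then,
every weak solution $(\tilde m,\tilde u)\in L^1(\Tt^d)\times W^{1,1}(\Tt^d)$
equals $(m,u)$.
\end{theorem}

Section~\ref{S:prelim} contains the notation, the assumptions, and
Lemma~\ref{L}. Section~\ref{S:proof} proves Theorems~\ref{T:S} and~\ref{T:T}.
Section~\ref{S:quad} proves Theorem~\ref{T:Q} and applies it to quadratic games.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

A prime denotes the conjugate exponent, and $D$ and $\Delta$ act on $x$ only. To
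treat both problems together, we use the following dictionary.
\[
\begin{array}{c|ccccc}
 &\Omega&Y&\Lambda v&\Lambda^*\eta&s\\ \hline
\text{Problem~\ref{P:S}}&\Tt^d&W^{1,\gamma}(\Tt^d)&-v&-\eta&1\\
\text{Problem~\ref{P:T}}&Q_T&L^\gamma(0,T;W^{1,\gamma}(\Tt^d))&v_t&-\eta_t&0
\end{array}
\]
We set $P=\Lambda+a\Delta$ and $X=L^r(\Omega)\times Y$. We denote by $W$ the
space of functions $v$ with $v,Dv,D^2v,\Lambda v\in L^{r'}(\Omega)$, with its
natural norm. The classes $\Cc_0$ and $\Cc_T$ consist of the functions in
$C^\infty(\overline\Omega)$ that vanish at $t=0$ and at $t=T$, respectively. For
Problem~\ref{P:S}, all conditions at $t=0$ and $t=T$ are void. Unmarked integrals
and Lebesgue spaces are over $\Omega$.

Define
\begin{equation}\label{eq:A}
\begin{aligned}
\langle(\xi,\zeta),\Aa(\eta,v)\rangle
=\int\Big[&\xi\big(Pv-H(x,Dv,\eta)\big)-\zeta\,(\Lambda^*\eta+s)\\
&+D\zeta\cdot\big(D(a\eta)+\eta D_pH(x,Dv,\eta)\big)\Big].
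\end{aligned}
\end{equation}
Then, $\Aa(\eta,v)\in X^*$ if the factors multiplying $\xi$, $\zeta$, and
$D\zeta$ are in $L^{r'}$, $L^{\gamma'}$, and $L^{\gamma'}$, respectively.
Convergence of these factors in those spaces gives convergence in $X^*$. After an
integration by parts in $x$, Definitions~\ref{D:S} and~\ref{D:T} both read
\begin{equation}\label{eq:Minty}
\langle(\eta-\tilde m,v-\tilde u),\Aa(\eta,v)\rangle\ge0
\end{equation}
for all smooth $(\eta,v)$ that satisfy $\eta\in\Ee$ and \eqref{eq:BC}.

We recall the Calder\'on--Zygmund estimate. If $1<p<\infty$ and
$g,\Delta g\in L^p(\Tt^d)$, then $g\in W^{2,p}(\Tt^d)$ and
\begin{equation}\label{eq:CZ}
\|g\|_{W^{2,p}(\Tt^d)}\le
C_{d,p}\big(\|g\|_{L^p(\Tt^d)}+\|\Delta g\|_{L^p(\Tt^d)}\big).
\end{equation}
This is \cite[Theorem~9.11]{GT}, applied to mollifications of $g$.

\subsection{Main Assumptions}\label{S:hyp}

Let $(m,u)$ be the strong solution. We write $H_p$, $H_m$, $H_{pp}$, and $H_{pm}$
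for the derivatives of $H$ at $(x,Du,m)$. Given
$(\bar\eta,\bar v)\in\Cc_0\times\Cc_T$, we put
\[
(m_\eps,u_\eps)=(m+\eps\bar\eta,\,u+\eps\bar v),
\]
and a superscript $\eps$ indicates evaluation at $(x,Du_\eps,m_\eps)$. The first
two assumptions order the exponents and rule out vacuum.

\begin{hyp}\label{A1}
We have $1<r\le r_1$ and $1<\gamma\le\gamma_1$.
\end{hyp}

\begin{hyp}\label{A2}
We have $\essinf_\Omega m>0$.
\end{hyp}

The next two concern the behavior of $H$ near the strong solution.

\begin{hyp}\label{A3}
Let $(\eta,v)$ be close enough to $(m,u)$ in
$W^{1,r_1}(\Omega)\times W^{1,\gamma_1}(\Omega)$, with $\essinf\eta>0$ and with
traces satisfying \eqref{eq:BC}. Then, $H(\cdot,Dv,\eta)\in L^{r'}$ and
$\eta D_pH(\cdot,Dv,\eta)\in L^{\gamma'}$. Moreover, there are
$\eta_k,v_k\in C^\infty(\overline\Omega)$, satisfying $\eta_k>0$ and
\eqref{eq:BC}, such that
\begin{enumerate}
\item $(\eta_k,v_k)\to(\eta,v)$ in
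$W^{1,r_1}(\Omega)\times W^{1,\gamma_1}(\Omega)$, and $v_k\to v$ in $W$ if
$v\in W$;
\item $H(\cdot,Dv_k,\eta_k)\to H(\cdot,Dv,\eta)$ in $L^{r'}$;
\item $\eta_kD_pH(\cdot,Dv_k,\eta_k)\to\eta D_pH(\cdot,Dv,\eta)$ in
$L^{\gamma'}$.
\end{enumerate}
\end{hyp}

\begin{hyp}\label{A4}
For each $(\bar\eta,\bar v)\in\Cc_0\times\Cc_T$, as $\eps\to0$,
\begin{enumerate}
\item $(H_p^\eps,H_m^\eps)\to(H_p,H_m)$ in $L^{r'}$;
\item $(H_p^\eps,m_\eps H_{pp}^\eps,m_\eps H_{pm}^\eps)\to(H_p,mH_{pp},mH_{pm})$
in $L^{\gamma'}$.
\end{enumerate}
\end{hyp}

The last two make the linearized quadratic form finite and positive.

\begin{hyp}\label{A5}
We have $\frac2r+\frac1\gamma<1$ and $\frac1r+\frac2\gamma<1$. Moreover,
$H_p\in L^{q_1}$, $H_m\in L^{q_2}$, $H_{pm}\in L^{q_3}$, and $H_{pp}\in L^{q_4}$,
where
\[
\tfrac1r+\tfrac1\gamma+\tfrac1{q_1}=\tfrac2r+\tfrac1{q_2}
=\tfrac2r+\tfrac1\gamma+\tfrac1{q_3}=\tfrac1r+\tfrac2\gamma+\tfrac1{q_4}=1.
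\]
\end{hyp}

\begin{hyp}\label{A6}
There is a function $\omega:\Omega\to(0,\infty)$ such that
\[
\begin{bmatrix}mH_{pp}&\frac12mH_{pm}\\[2pt]
\frac12mH_{pm}^{T}&-H_m\end{bmatrix}\ge\omega I\qquad\text{a.e. in }\Omega.
\]
\end{hyp}

\begin{remark}
These are Assumptions~1--4, 6, and~7 of \cite{FGM}, except that we require
Assumption~\ref{A4} only for smooth, rather than $C^2$, perturbations. The
remaining hypothesis there, $r'\le\gamma^*$ if $\gamma<d$, is redundant, because
Assumption~\ref{A5} gives $r'<\gamma$.
\end{remark}

\subsection{Approximation}

In the following lemma, \eqref{eq:nu} is a weak form of $P\nu=f$ with
$\nu(\cdot,T)=0$. The conclusion is that $\nu$ may be used as a test function in
\eqref{eq:mu}.

\begin{lemma}\label{L}
Let $1<r,\gamma<\infty$ and $r'\le\gamma$. Suppose that $(\mu,\nu)\in X$,
$f\in L^{r'}$, and $G\in L^{\gamma'}(\Omega;\Rr^d)$ satisfy
\begin{align}
\int\big[\nu\Lambda^*\eta-D\nu\cdot D(a\eta)\big]&=\int f\eta
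&&\text{for all }\eta\in\Cc_0,\label{eq:nu}\\
\int\mu Pv&=\int G\cdot Dv&&\text{for all }v\in\Cc_T.\label{eq:mu}
\end{align}
Then, $\int\mu f=\int G\cdot D\nu$.
\end{lemma}

\begin{proof}
Let $n=\dim\Omega$. Take a smooth $\rho\ge0$ on $\Rr^n$ with integral one,
supported in the unit ball and, for Problem~\ref{P:T}, in $\{t<0\}$. For
$0<\delta<\frac12$, let $\rho_\delta=\delta^{-n}\rho(\cdot/\delta)$, made
periodic in $x$, and write
\[
g_\delta(y)=\int_\Omega\rho_\delta(y-z)g(z)\,dz,\qquad y\in\overline\Omega.
\]
As usual, $\nu_\delta\to\nu$ in $Y$. For Problem~\ref{P:T}, the kernel
$\rho_\delta(y-z)$ vanishes unless $z$ is later in time than $y$. Hence, in both
problems, $\nu_\delta\in\Cc_T$ and $\rho_\delta(y-\cdot)\in\Cc_0$.

Take $\eta=\rho_\delta(y-\cdot)$ in \eqref{eq:nu}. Since
$\int\nu\Lambda^*\eta=\Lambda\nu_\delta(y)$ and
$\Delta\nu_\delta(y)=\int D\rho_\delta(y-z)\cdot D\nu(z)\,dz$, we get
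\begin{equation}\label{eq:comm}
P\nu_\delta(y)=f_\delta(y)+\int_\Omega
\Big[\big(a(y)-a(z)\big)D\rho_\delta(y-z)+\rho_\delta(y-z)Da(z)\Big]
\cdot D\nu(z)\,dz.
\end{equation}
The bracket is at most
$\|Da\|_{L^\infty}(\delta|D\rho_\delta|+\rho_\delta)(y-z)$ in absolute value. By
Young's inequality,
\[
\|P\nu_\delta\|_{L^{r'}}\le\|f\|_{L^{r'}}
+\|Da\|_{L^\infty}\big(\|D\rho\|_{L^1(\Rr^n)}+1\big)\|D\nu\|_{L^{r'}},
\]
which is finite because $r'\le\gamma$. Thus, $P\nu_\delta$ is bounded in
$L^{r'}$. It converges to $P\nu=f$ in the sense of distributions, and therefore
weakly in $L^{r'}$. Now take $v=\nu_\delta$ in \eqref{eq:mu} and let
$\delta\to0$.
\end{proof}

\section{Proof of Uniqueness for Stationary and Time-Dependent Mean-Field Games}
\label{S:proof}

\begin{proof}[Proof of Theorems~\ref{T:S} and~\ref{T:T}]
Set $(\mu,\nu)=(m-\tilde m,u-\tilde u)\in X$. By Assumptions~\ref{A1}
and~\ref{A5}, we have $r'<\gamma\le\gamma_1$ and $\gamma'<r\le r_1$.

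\medskip
\noindent\textbf{Step 1 (Testing near the strong solution).}
Assumption~\ref{A3}, applied to $(m,u)$, gives $H(\cdot,Du,m)\in L^{r'}$ and
$mH_p\in L^{\gamma'}$. Also, $\Lambda u\in L^{\gamma_1}\subset L^{r'}$. Hence,
\[
\Delta u=\big(H(\cdot,Du,m)-\Lambda u\big)/a\in L^{r'},
\]
and \eqref{eq:CZ}, used for a.e.\ $t$ in Problem~\ref{P:T}, yields $u\in W$. It
follows that $\Aa(m,u)\in X^*$. By the equations, this functional vanishes on the
dense subspace $C_c^\infty(\Omega)^2$ of $X$. So, $\Aa(m,u)=0$.

Fix $(\bar\eta,\bar v)\in\Cc_0\times\Cc_T$. For small $\eps>0$,
Assumption~\ref{A2} allows us to apply Assumption~\ref{A3} to $(m_\eps,u_\eps)$,
and $u_\eps\in W$. The resulting smooth pairs satisfy \eqref{eq:Minty}. They
converge to $(m_\eps,u_\eps)$ in $X$ and, by \eqref{eq:A}, their images under
$\Aa$ converge to $\Aa(m_\eps,u_\eps)$ in $X^*$. Therefore,
\begin{equation}\label{eq:eps}
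\Big\langle(\mu+\eps\bar\eta,\,\nu+\eps\bar v),\,
\frac{\Aa(m_\eps,u_\eps)-\Aa(m,u)}{\eps}\Big\rangle\ge0.
\end{equation}

\medskip
\noindent\textbf{Step 2 (Linearization).}
The only terms of $\Aa(m_\eps,u_\eps)$ that are not affine in $\eps$ are $H^\eps$
and $m_\eps H_p^\eps$. Their pointwise derivatives in $\eps$ are
\[
H_p^\eps\cdot D\bar v+H_m^\eps\bar\eta\qquad\text{and}\qquad
\bar\eta H_p^\eps+m_\eps H_{pp}^\eps D\bar v+m_\eps H_{pm}^\eps\bar\eta.
\]
By Assumption~\ref{A4}, these are continuous at $\eps=0$ in $L^{r'}$ and
$L^{\gamma'}$, respectively. The difference quotients are their averages over
$(0,\eps)$, so they have the same limits. Letting $\eps\to0$ in \eqref{eq:eps},
we obtain
\begin{align*}
\int\Big[&\mu\big(P\bar v-H_p\cdot D\bar v-H_m\bar\eta\big)-\nu\Lambda^*\bar\eta\\
&+D\nu\cdot\big(D(a\bar\eta)+\bar\eta H_p+mH_{pp}D\bar v+mH_{pm}\bar\eta\big)
\Big]\ge0.
\end{align*}
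The left-hand side is linear in $(\bar\eta,\bar v)$, so it is zero. The choices
$\bar v=0$ and $\bar\eta=0$ give \eqref{eq:nu} and \eqref{eq:mu}, with
\begin{equation}\label{eq:fG}
f=-H_m\mu+(H_p+mH_{pm})\cdot D\nu,\qquad G=\mu H_p-mH_{pp}D\nu.
\end{equation}
Since $m,\mu\in L^r$ and $D\nu\in L^\gamma$, Assumption~\ref{A5} and H\"older's
inequality show that $f\in L^{r'}$ and $G\in L^{\gamma'}$.

\medskip
\noindent\textbf{Step 3 (Conclusion).}
By Lemma~\ref{L},
\[
0=\int\big[\mu f-G\cdot D\nu\big]
=\int\big[mH_{pp}D\nu\cdot D\nu+\mu\,mH_{pm}\cdot D\nu-H_m\mu^2\big].
\]
By Assumption~\ref{A6}, the integrand is at least $\omega(|D\nu|^2+\mu^2)$.
Hence, $\mu=0$ and $D\nu=0$. Then, $f=0$, and \eqref{eq:nu} becomes
$\int\nu\Lambda^*\eta=0$ for all $\eta\in\Cc_0$. Every
$\chi\in C^\infty(\overline\Omega)$ has the form $\Lambda^*\eta$: take
$\eta=-\chi$ for Problem~\ref{P:S} and $\eta=-\int_0^t\chi$ for
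Problem~\ref{P:T}. Thus, $\nu=0$.
\end{proof}

\begin{remark}
The positivity of $a$ served only to show that $u\in W$. If this regularity is
known, the proof applies to any symmetric matrix $(a_{ij})$ with entries in
$C^2(\Tt^d)$, degenerate or not. One replaces $a\Delta v$ by
$\sum_{i,j}a_{ij}v_{x_ix_j}$ and $\Delta(a\eta)$ by
$\sum_{i,j}(a_{ij}\eta)_{x_ix_j}$. The $j$th component of the bracket in
\eqref{eq:comm} becomes
\[
\sum_i\Big[\big(a_{ij}(y)-a_{ij}(z)\big)\partial_i\rho_\delta(y-z)
+\rho_\delta(y-z)\partial_ia_{ij}(z)\Big],
\]
and it is bounded in the same way.
\end{remark}

\section{Weak--Strong Uniqueness for Stationary Games with Quadratic Hamiltonian}
\label{S:quad}

When the coefficients in \eqref{eq:fG} are bounded, the linear system
\eqref{eq:nu}--\eqref{eq:mu} itself supplies the integrability that
Lemma~\ref{L} requires.

\begin{proof}[Proof of Theorem~\ref{T:Q}]
Set $(\mu,\nu)=(m-\tilde m,u-\tilde u)\in L^1\times W^{1,1}$.

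\medskip
\noindent\textbf{Step 1 (Linearization).}
The three factors in \eqref{eq:A} that define $\Aa(m,u)$ are bounded functions.
By density, $\Aa(m,u)$ vanishes on $L^1\times W^{1,1}$. For small $\eps>0$, let
$(\eta_k,v_k)$ be standard mollifications of $(m_\eps,u_\eps)$. Then, $\eta_k$ is
bounded away from zero, and $\eta_k$, $D\eta_k$, $v_k$, $Dv_k$, and $D^2v_k$ are
uniformly bounded and converge a.e. Dominated convergence in \eqref{eq:Minty}
gives \eqref{eq:eps}.

The points $(x,Du_\eps,m_\eps)$ stay in a compact subset of
$\Tt^d\times\Rr^d\times(0,\infty)$, so the limits in Assumption~\ref{A4} hold
uniformly. As in Step~2 of Section~\ref{S:proof}, we obtain \eqref{eq:nu} and
\eqref{eq:mu} with $f$ and $G$ given by \eqref{eq:fG}. In addition,
\[
|f|+|G|\le Cg,\qquad\text{where } g=|\mu|+|\nu|+|D\nu|\in L^1.
\]

\medskip
\noindent\textbf{Step 2 (Gain of integrability).}
By density, \eqref{eq:nu} holds for $\eta\in C^1(\Tt^d)$, so we may divide that
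equation by $a$. In the sense of distributions, \eqref{eq:nu} and \eqref{eq:mu}
become
\[
(1-\Delta)\nu=\nu-\frac{f+\nu}{a},\qquad
(1-\Delta)(a\mu)=(a-1)\mu+\div G.
\]
Let $K$ be the fundamental solution of $1-\Delta$ on $\Tt^d$, that is, the
periodized Bessel kernel of order two. It belongs to $W^{1,\sigma}(\Tt^d)$
whenever $\sigma\ge1$ and $(d-1)\sigma<d$; see \cite[Chapter~V, \S3]{S}. We take
$\frac1\sigma=1-\frac1{2d}$. Convolving the two equations with $K$ gives
\[
g\le C\,(|K|+|DK|)*g\quad\text{a.e.}
\]
By Young's inequality, if $g\in L^p$ with $1\le p<2$, then $g\in L^q$ with
$\frac1q=\frac1p-\frac1{2d}$. Starting from $p=1$, we reach $g\in L^2$ after $d$
steps.

Lemma~\ref{L} now applies with $r=\gamma=2$, and Step~3 of
Section~\ref{S:proof} yields $\mu=\nu=0$.
\end{proof}

\begin{remark}
Let $b\in C^1(\Tt^d;\Rr^d)$, and let $F$ be smooth with $D_mF>0$. The system
\[
\begin{cases}
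-u+\div(aDu)-b\cdot Du-\frac12|Du|^2+F(x,m)=0,\\
m-\div(aDm)-\div(mb)-\div(mDu)=1
\end{cases}
\]
is \eqref{eq:S} with $H=\frac12|p|^2+(b-Da)\cdot p-F(x,m)$. The matrix in
Assumption~\ref{A6} is $\operatorname{diag}(mI,D_mF)$, which is positive definite
when $m>0$. Thus, Theorem~\ref{T:Q} contains \cite[Theorem~5.7]{FGM}, with
$L^2\times W^{1,2}$ relaxed to $L^1\times W^{1,1}$. For $F=\log m-V(x)$, the
$L^2$ bound on $\tilde m$ is obtained in \cite{FGM} from second-order a priori
estimates, provided that $\|Da\|_{L^\infty}<1$ and $d\le4$. Weak--strong
uniqueness requires neither these estimates nor these restrictions.
\end{remark}

\end{document}
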